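\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H^{n+1}}
\newcommand{\C}{\varGamma}
\newcommand{\F}{\varPhi}
\newcommand{\Om}{\varOmega}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\spd}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Minkowski type problems with and without barriers]{Minkowski type problems in hyperbolic space with and without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $F=f(\nu)$ for closed, strictly convex hypersurfaces in $\Hh$. It is solved between barriers without requiring the inverse of $F$ to be of class $(K)$, and it is solved without barriers if $f$ is invariant under a group. We also prove that barriers are not sufficient unless $F$ and its inverse vanish on the boundary of the positive cone; in particular, they are not sufficient for $H_k$, $k<n$.
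\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Minkowski's problem asks for a closed, strictly convex hypersurface in $\R^{n+1}$, $n\ge2$, whose Gaussian curvature $K$ is a given function of the normal; see \cite{CY} for its smooth solution. Guan and Guan \cite{GG} solved the corresponding problem
\begin{equation}
F_{|_M}=f(\nu)
\end{equation}
for the elementary symmetric polynomials $F=H_k$, when $f$ is invariant under a group of isometries of $S^n$ without a common fixed point. Gerhardt \cite{Gs} obtained such a result in $S^{n+1}$ for every $F$ whose inverse is of class $(K)$.

The problem in hyperbolic space was treated by Gerhardt in \cite{Gh}. Regard $\Hh$ and the de Sitter space $N$ as the quadrics $\{\spd xx=-1,\ x^0>0\}$ and $\{\spd xx=1\}$ in $\R^{n+1,1}$. The exterior normal $\tilde x$ of a closed, strictly convex hypersurface $M\subset\Hh$ traces out a spacelike, strictly convex hypersurface $M^*\subset N$ with the reciprocal principal curvatures. For a positive function $f$ on $N$ one therefore has two equivalent equations,
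\begin{equation}\label{main}
F_{|_M}=f(\tilde x)\qquad\text{and}\qquad \tilde F_{|_{M^*}}=f^{-1}(\tilde x),
\end{equation}
where $\tilde F(\ka_i)=1/F(\ka_i^{-1})$ is the inverse of $F$.

Throughout, a \emph{curvature function} is a symmetric function $F\in C^{m,\alpha}(\C_+)$, $m\ge2$, $0<\alpha<1$, on the open positive cone, which is homogeneous of degree $1$ and satisfies $F_i>0$ and $F(1,\dots,1)=1$. Other positive degrees reduce to this case by taking a root. We keep the time orientation of $\R^{n+1,1}$ and define second fundamental forms in $N$ by the future directed normal.

\begin{definition}
Let $M_1,M_2\subset N$ be disjoint, closed, connected, spacelike hypersurfaces of class $C^2$, with $M_1$ in the future of $M_2$, and let $\Om$ be the open set between them. They are \emph{barriers}, if $M_2$ is strictly convex with $\tilde F\ge f^{-1}$, and if $\tilde F\le f^{-1}$ at all points where $M_1$ is strictly convex.

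We say that $F$ has the \emph{barrier property}, if for every $0<f\in C^{m,\alpha}(N)$ and every pair of barriers \eqref{main} has a closed, strictly convex solution of class $C^{m+2,\alpha}$ with $M^*\subset\bar\Om$.
\end{definition}

The main theorem of \cite{Gh} provides such a solution if $\tilde F$ is of class $(K^*)$. Recall from \cite[Section 1]{Gl} that a curvature function $\F$ is of class $(K)$, if it vanishes on $\pa\C_+$ and $\log\F(e^{t_1},\dots,e^{t_n})$ is concave in $t$. It is of class $(K^*)$, if in addition
\begin{equation}\label{star}
\e_0\,\F H\le\sum_i\F_i\ka_i^2\quad\text{in }\C_+,\qquad H=\sum_i\ka_i,
\end{equation}
for some $\e_0>0$. Functions of class $(K)$ are concave, cf.\ \cite[Section 1]{Gw}, but the converse is far from true. Compared with the results in $\R^{n+1}$ and $S^{n+1}$, the theorem of \cite{Gh} thus has two restrictions: the functions $H_k$, $k<n$, are not covered, and barriers are needed. We shall address both.

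\begin{definition}
A curvature function is of class $(C^*)$, if it is concave, vanishes on $\pa\C_+$, and satisfies \eqref{star}.
\end{definition}

Our first theorem replaces $(K^*)$ by the larger class $(C^*)$ and allows the condition to be imposed on either of the two equations.

\begin{thm}\label{TA}
If $F$ or $\tilde F$ is of class $(C^*)$, then $F$ has the barrier property.
\end{thm}

In the opposite direction no structure is needed at all.

\begin{thm}\label{TB}
If $F$ or $\tilde F$ does not vanish on $\pa\C_+$, then there are a smooth $f>0$ and smooth barriers such that \eqref{main} has no strictly convex solution of class $C^2$ with $M^*\subset\bar\Om$.
\end{thm}

Hence the barrier theorem cannot be extended to all $F$ with $\tilde F\in(K)$: it is false for $H_k^{1/k}$, $k<n$. Together the two theorems give the following criteria, where the $H_k$ are normalized and $H_0=1$.

\begin{cor}\label{Cor}
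\textup{(i)} Let $\F\in\{F,\tilde F\}$ be concave and satisfy \eqref{star}. Then $F$ has the barrier property if and only if $\F$ vanishes on $\pa\C_+$.

\textup{(ii)} Let $\tilde F\in(K)$, and let $F$ be concave or semialgebraic. Then $F$ has the barrier property if and only if it vanishes on $\pa\C_+$.

\textup{(iii)} Let $0\le l<k\le n$ and $a\ge0$. The function $(K^aH_k/H_l)^{1/(na+k-l)}$ has the barrier property if and only if $a>0$ or $(k,l)=(n,0)$.
\end{cor}

For $l\ge1$ the inverses of the functions in (iii) are not of class $(K)$. Two questions remain undecided. We do not know whether the necessary condition of Theorem \ref{TB} is sufficient for every concave $F$ or $\tilde F$. Within the class $\tilde F\in(K)$, the only open case is that of a nonconcave $F$ for which $F(t,1,\dots,1)$ tends to zero, as $t\to0$, more slowly than every power of $t$.

To state the result without barriers, we write the points of $N$ as
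\begin{equation}\label{coord}
\tilde x=\frac{(s,z)}{\sqrt{1-s^2}},\qquad -1<s<1,\quad z\in S^n,
\end{equation}
so that $s=1$ is future infinity. The group $O(n+1)$ acts on $\Hh$ and $N$ and fixes the Beltrami point $p_0=(1,0)$.

\begin{thm}\label{TC}
Let $\tilde F\in(C^*)$, and let $G\subset O(n+1)$ be a group without a common fixed point in $S^n$. Let $0<f\in C^{m,\alpha}(N)$ be $G$-invariant, and assume that $f(s,z)$ extends to a function of class $C^2$ on $[0,1]\times S^n$ with
\begin{equation}\label{infty}
f(1,z)>1\qquad\forall\,z\in S^n.
\end{equation}
Then \eqref{main} has a closed, strictly convex, $G$-invariant solution $M$ of class $C^{m+2,\alpha}$, which encloses $p_0$.
\end{thm}

This is a hyperbolic counterpart of the theorem of Guan and Guan. It applies to even functions $f$, and to our knowledge it is new already for $F=K^{1/n}$. The constant in \eqref{infty} cannot be lowered, and the invariance cannot be dropped, see Remark \ref{obs}.

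The curvature estimate behind these results holds for any concave function satisfying \eqref{star}, and the right-hand side may depend on the normal. For such right-hand sides estimates have been proved in a subclass of $(K^*)$ by Gerhardt \cite{Gw}, and for $H_k$ and convex solutions by Guan, Ren and Wang \cite{GRW}, who also showed that they fail for quotients. See \cite{LRW} for certain sums of the $H_k$, \cite{Lu} for hyperbolic space, and \cite{Yan,Yang} for $k$-convex solutions. These proofs control the third derivatives by special concavity inequalities. We first prove that the normals are equicontinuous, by a variant of Caffarelli's localization argument \cite{Caf}; after that, ordinary concavity suffices for an estimate of Pogorelov's type. Related existence results are \cite{BKL}, for $H_k$ in $N$ under barrier type conditions, and \cite{Chen}, for even data and the horospherical Gau\ss\ map, which leads to a different equation.

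In Section \ref{S1} we express \eqref{main} by support functions. Section \ref{S2} contains two lemmas on Euclidean convex bodies, and Section \ref{S3} the curvature estimates. Theorems \ref{TA} and \ref{TC} are proved in Sections \ref{S4} and \ref{S5}, and Theorem \ref{TB} and the corollary in Section \ref{S6}.

\section{Notations and definitions}\label{S1}

The Minkowski product is denoted by $\spd\cdot\cdot$, while a dot and $|\cdot|$ refer to the Euclidean structure. Strictly convex hypersurfaces have positive principal curvatures. A curvature function is evaluated at a positive definite tensor through the eigenvalues; it is then monotone. By monotonicity and homogeneity, $\F$ vanishes on $\pa\C_+$ if and only if $\F(t,1,\dots,1)\to0$ as $t\to0$.

\begin{lem}\label{growth}
Let $\F$ satisfy \eqref{star}, let $\ka_1$ be the largest component of $\ka\in\C_+$, and $\lam\ge1$. Then
\begin{equation}
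\F(\lam\ka_1,\ka_2,\dots,\ka_n)\ge(\e_0\lam/2)^{\e_0/2}\,\F(\ka).
\end{equation}
\end{lem}

\begin{proof}
For $\lam\le2/\e_0$ this follows from monotonicity. At a point where $\ka_i\le\e_0\ka_1/2$ for all $i>1$, Euler's relation gives $\sum_{i>1}\F_i\ka_i^2\le\e_0\ka_1\F/2$, hence $\F_1\ka_1\ge\e_0\F/2$. Integrate this inequality from $2\ka_1/\e_0$ to $\lam\ka_1$.
\end{proof}

We treat $M$ and $M^*$ simultaneously. Let $(X,Y)$ be either $(\tilde x,x)$ or $(x,\tilde x)$, and put $\vartheta=\spd XX=\pm1$. If $g_{ij}$ and $h_{ij}$ are the metric and the second fundamental form of the hypersurface described by $X$, then, cf.\ \cite[Section 4]{Gh},
\begin{equation}\label{gauss}
X_{ij}=-\vartheta g_{ij}X+\vartheta h_{ij}Y,\qquad Y_i=h_i^kX_k.
\end{equation}
The tensor $h_{ij;k}$ is symmetric, and the sectional curvature of the plane spanned by two principal directions is $\vartheta(1-\ka_i\ka_j)$.

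Functions $u$ on $(S^n,\s_{ij})$ are extended to $\R^{n+1}$ with homogeneity $1$. We write $Du=uz+\nabla u$ for the Euclidean gradient and
\[
b[u]=(b_{ij})=(u_{ij}+u\s_{ij}).
\]
If $b[u]>0$, then $u$ is the support function of a convex body $V$, the point $Du(z)\in\pa V$ has the normal $z$, the eigenvalues of $b[u]$ are the radii of curvature, and $\max|Du|=\max u$. For the facts on convex bodies used below see \cite{Sch}.

The Beltrami map $x\mapsto y=(x^a/x^0)_{a\ge1}$ takes the convex body of $M$ to a convex body $V$ in the unit ball $B_1(0)$. If $\vartheta=1$, let $u$ be the support function of $V$. If $\vartheta=-1$, assume that $0$ is an interior point of $V$, and let $u$ be the support function of the polar body of $V$. In both cases
\begin{equation}\label{XY}
X=\frac{(u,z)}{\sqrt{|1-u^2|}},\qquad Y=\frac{(1,Du)}{\sqrt{|1-|Du|^2|}},
\end{equation}
and from $g_{ij}=\spd{X_i}{X_j}$, $h_{ij}=\spd{X_i}{Y_j}$ we obtain
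\begin{equation}\label{gh}
g_{ij}=\frac1{|1-u^2|}\Big(\s_{ij}-\frac{u_iu_j}{1-u^2}\Big),\qquad
h_{ij}=\frac{b_{ij}}{\sqrt{|1-u^2|\,|1-|Du|^2|}}.
\end{equation}

Every closed, connected, spacelike hypersurface in $N$ is a graph $s=u(z)$ with $|Du|<1$, cf.\ \cite[Section 2]{Gl}, and \eqref{XY}, \eqref{gh} hold for any such graph. Its principal curvatures are the eigenvalues of $b_{ij}$ with respect to
\begin{equation}\label{gamma}
\gamma_{ij}=\Big(\frac{1-|Du|^2}{1-u^2}\Big)^{1/2}\Big(\s_{ij}-\frac{u_iu_j}{1-u^2}\Big).
\end{equation}
Where $b[u]>0$, let $P[u]$ be the value of $\tilde F$ at these eigenvalues. Then \eqref{main} becomes
\begin{equation}\label{P}
P[u]=\psi(u,z),\qquad \psi=f^{-1}.
\end{equation}
A constant $u>0$ satisfies $P[u]=u$. Since $(1-|Du|^2)^{3/2}\s_{ij}\le\gamma_{ij}\le\s_{ij}$, we have
\begin{equation}\label{comp}
(1-|Du|^2)^{3/2}P[u]\le\tilde F(b[u])\le P[u].
\end{equation}

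\begin{lem}\label{unique}
For $0<\rho<1$ there is $A_0=A_0(\rho)\ge1$ such that
\begin{equation}\label{scale}
\big|\log P[\lam u]-\log P[u]\big|\le A_0|\log\lam|,\qquad\lam>0,
\end{equation}
at all points where $b[u]>0$ and $\max(1,\lam)|Du|\le\rho$. If $\psi=\psi_1(z)s^A$ with $A>A_0$, then \eqref{P} has at most one solution $u\in C^2(S^n)$ with $0<u\le\rho$ and $b[u]>0$.
\end{lem}

\begin{proof}
The tensor $\gamma_{ij}$ is a smooth, positive definite function of $(u,\nabla u)$ on the compact set $\{|Du|\le\rho\}$. Hence replacing $u$ by $\lam u$ changes it at most by a factor $e^{C|\log\lam|}$, while $b_{ij}$ is multiplied by $\lam$. This proves \eqref{scale}.

If $u$, $u'$ are solutions and $\lam=\max u/u'>1$, then $u$ and $\lam u'$ agree to first order at a maximum point. There
\[
\lam^AP[u']=P[u]\le P[\lam u']\le\lam^{A_0}P[u'],
\]
which is impossible.
\end{proof}

\section{Convex bodies with bounded curvature function}\label{S2}

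In this section $\F$ is a curvature function satisfying \eqref{star}; concavity is not used. A \emph{face} of a convex body is its intersection with a supporting hyperplane. The faces are the subdifferentials of the support function.

\begin{lem}\label{face}
Let $V_k\subset\R^{n+1}$ be convex bodies with support functions $u_k\in C^2(S^n)$, $b[u_k]>0$, which converge to a convex body $V$ with interior points. Let $U\subset\R^{n+1}$ be open, and assume
\begin{equation}
\F(b[u_k])\le c_1\ \text{ in }S^n,\qquad \F(b[u_k])\ge c_0>0\ \text{ in }\{Du_k\in U\}.
\end{equation}
If a face of $V$ has an exposed point in $U$, then it consists of this point only.
\end{lem}

\begin{proof}
After a translation $0$ is an interior point of $V$. Let $u$ be the support function of $V$, and suppose that $y_0\in U$ is an exposed point of a face $\pa u(z_0)\ne\{y_0\}$. Rescale $z_0$ such that $y_0\cdot z_0=1$, and define
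\[
w(\xi)=u(z_0+\xi)-1,\qquad w_k(\xi)=u_k(z_0+\xi)-1,\qquad \xi\in y_0^\perp\cong\R^n.
\]
Then $w\ge0=w(0)$, and the sections $\varSigma_t=\{w\le t\}$, $0<t\le1$, are uniformly bounded. The orthogonal projection onto $y_0^\perp$ maps the face bijectively onto $\pa w(0)$. Thus $0$ is an exposed point of $\pa w(0)$, and this set contains some $p\ne0$.

On $\varSigma_1$ the eigenvalues of $D^2w_k$ are uniformly comparable with those of $b[u_k]$. Moreover, $Du_k$ has the projection $Dw_k$ and satisfies $Du_k\cdot(z_0+\xi)=1+w_k$, hence
\begin{equation}\label{near}
|Du_k-y_0|\le C(|Dw_k|+|w_k|)\qquad\text{in }\varSigma_1.
\end{equation}
By John's lemma there are a point $\xi_0$ and an ellipsoid $E=\{q\le1\}$, $q(\xi)=\xi\cdot S\xi$, both depending on $t$, with $\xi_0+E\subset\varSigma_t\subset\xi_0+nE$. The constants below do not depend on $t$, and $k$ is chosen large after $t$ has been fixed.

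(i) We claim that
\begin{equation}\label{small}
t^2\|S\|\to0\qquad\text{as }t\to0.
\end{equation}
The functions $w(t\xi)/t$ converge locally uniformly to the support function $w'$ of $\pa w(0)$. If the direction $e$ exposes $0$, then $w'(e)=0$, and $w'$ is differentiable at $e$ with gradient $0$. Given $R$, we therefore have
\[
w'(Te+\xi)=Tw'(e+\xi/T)\le\tfrac12\qquad\forall\,|\xi|\le R,
\]
if $T$ is large. For small $t$ the section $\varSigma_t$ then contains a ball of radius $Rt$, so that $\|S\|\le n^2(Rt)^{-2}$.

(ii) The function $w-2tq(\xi-\xi_0)$ is nonnegative at $\xi_0$ and at most $-t$ on $\xi_0+\pa E$. Hence $w_k-2tq(\xi-\xi_0)$ has an interior maximum in $\xi_0+E$, at which
\[
D^2w_k\le4tS,\qquad|Dw_k|\le4t\|S\|^{1/2},\qquad|w_k|\le2t.
\]
For small $t$ we have $Du_k\in U$ at this point, by \eqref{near} and \eqref{small}. It follows that
\begin{equation}\label{low}
c_0\le C\F(tS).
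\end{equation}

(iii) Let $\hat w=w-\frac12p\cdot\xi$. From $w\ge\max(0,p\cdot\xi)$ we get $\hat w\ge\frac12w$ and $\hat w\ge\frac12|p\cdot\xi|$. The compact set $\varSigma'=\{\hat w\le t/2\}$ is therefore contained in $\varSigma_t\subset2nE$, and in $\varSigma'$
\[
\hat q:=\frac t{32n^2}\,q+\frac{(p\cdot\xi)^2}{8t}\le\frac t4 .
\]
Thus $\hat w-\hat q$ vanishes at $0$ and is at least $t/4$ on $\pa\varSigma'$. At an interior minimum of $w_k-\frac12p\cdot\xi-\hat q$ there holds $D^2w_k\ge D^2\hat q$, whence
\begin{equation}\label{up}
\F(tS+t^{-1}p\otimes p)\le Cc_1.
\end{equation}

The ordered eigenvalues of the matrix in \eqref{up} dominate those of $tS$, and the largest is at least $|p|^2/(t^2\|S\|)$ times that of $tS$. This factor tends to infinity, so \eqref{low} and \eqref{up} contradict Lemma \ref{growth}.
\end{proof}

\begin{lem}\label{cap}
Let $V$ be a convex body with support function $u\in C^2(S^n)$, $b[u]>0$. Let $e\in S^n$ and $d>0$, and suppose that $V$ meets the plane $\{y\cdot e=u(e)-d\}$. Assume that the cap $W=V\cap\{y\cdot e\ge u(e)-d\}$ lies in $B_1(0)$, and that
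\[
0<c_0\le\F(b[u])\le c_1\qquad\text{in }\{Du\in W\}.
\]
Then $W$ contains a ball whose radius depends only on $n,\e_0,d,c_0,c_1$.
\end{lem}

\begin{proof}
Choose Euclidean coordinates such that $E\subset W\subset(n+1)E$, where $E$ is the ellipsoid $\{\sum_a(y^a/\ell_a)^2\le1\}$ and $1\ge\ell_1\ge\dots\ge\ell_{n+1}$. Then $\ell_1\ge d/(2n+2)$.

The function $q=\sum_a(y^a)^2/\ell_a$ and its gradient are bounded in $W$ by a constant $C(n)$. For a small $\e=\e(n,d)$ the maximum of $y\cdot e+\e q$ in $W$ is therefore attained at a point of $\pa V$ off the cutting plane. There the second fundamental form of $\pa V$ is at least $c\,D^2q$, restricted to the tangent space. By the interlacing of eigenvalues the radii of curvature, in decreasing order, satisfy $r_i\le C\ell_i$. Hence
\[
c_0\le C\F(\ell_1,\dots,\ell_n).
\]

We may assume that the last component of $e$ is nonnegative. Then the upper boundary of $W$ over the projection $E'$ of $E$ is part of $\pa V$. It is the graph of a concave function $\varphi$ with $0\le\varphi\le(n+1)\ell_{n+1}$. The function
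\[
\varphi+8(n+1)\ell_{n+1}\sum_{i\le n}(y^i/\ell_i)^2
\]
has an interior minimum in $\frac12E'$. The principal curvatures of a concave graph do not exceed the eigenvalues of $-D^2\varphi$, so at this point $r_i\ge c\,\ell_i^2/\ell_{n+1}\ge c\,\ell_i$. Lemma \ref{growth} now yields
\[
c_1\ge c\,(\ell_1/\ell_{n+1})^{\e_0/2}\,\F(\ell_1,\dots,\ell_n).
\]
Thus $\ell_1/\ell_{n+1}$ is bounded.
\end{proof}

\section{Curvature estimates}\label{S3}

Let $X$ describe a closed, strictly convex hypersurface of class $C^4$ in $N$ or $\Hh$, with normal $Y$. Fix a point of it with normal $Y_0$, and for $0<\delta\le1$ define
\begin{equation}\label{eta}
\eta=\spd X{Y_0}+\delta\quad\text{if }\vartheta=1,\qquad\qquad
\eta=\spd X{Y_0}+\delta X^0\quad\text{if }\vartheta=-1.
\end{equation}
At the chosen point $\eta\ge\delta$. The next lemma uses Pogorelov's test function; the third derivatives of a general concave function are exploited as in \cite{SUW}.

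\begin{lem}\label{pog}
Let $\F$ be concave and satisfy \eqref{star}. Assume that in $\{\eta>0\}$ the equation $\F=\varphi(X,Y)$ holds, where $0<\varphi\in C^2$, and that
\[
|X|,\ |Y|,\ \varphi,\ \varphi^{-1},\ |D\varphi|,\ |D^2\varphi|\le\varLambda
\]
there. Then there are positive constants $\omega$ and $C$, depending only on $n,\e_0,\varLambda$, with the following property: if $|Y-Y_0|\le\omega$ in $\{\eta>0\}$, then $\eta\ka_i\le C$ for all $i$.
\end{lem}

\begin{proof}
Let $\ka_1$ be the largest principal curvature and $\chi=\frac12|Y-Y_0|^2$. For a large $\lam$ put $\omega=1/\lam$, and consider a maximum point of
\[
\log\ka_1+\log\eta+\lam\chi
\]
in $\{\eta>0\}$. Choose normal coordinates there in which $h_{ij}$ is diagonal and $h_{11}=\ka_1$. After extending the first coordinate vector by parallel transport along radial geodesics, we may replace $\ka_1$ by $h_{11}$ and differentiate it like a scalar. We write
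\[
L=\F^{ij}\nabla_i\nabla_j,\qquad T=\sum_i\F_i,\qquad Q=\sum_i\F_i\ka_i^2,\qquad v_i=\frac{h_{11;i}}{\ka_1}.
\]
The constants $C$ do not depend on $\lam$ or $\delta$. We have $C^{-1}\le\ka_1\le CQ$ by \eqref{star}, and $\F_1\le\F_i$ by concavity. Since $X,Y,X_1,\dots,X_n$ form a Lorentz frame, $1\le|X_i|\le C$. Consequently
\begin{equation}\label{first}
|\eta_i|\le C,\qquad|\chi_i|\le C\omega\ka_i,\qquad v_i=-\frac{\eta_i}\eta-\lam\chi_i.
\end{equation}

From \eqref{gauss} and the Codazzi equations we get
\[
Y_{ij}=h_{ij;k}X_k-\vartheta h_{ij}X+\vartheta h_{ik}h^k_jY.
\]
The derivatives of $\varphi(X,Y)$ along the hypersurface therefore satisfy
\[
|\varphi_{;k}|\le C\ka_1,\qquad\varphi_{;11}\ge-C\ka_1^2-C\ka_1|v|.
\]
Differentiating the equation twice and commuting derivatives gives
\[
Lh_{11}=\varphi_{;11}-\F^{ij,kl}h_{ij;1}h_{kl;1}+\vartheta\,(\ka_1T+\ka_1Q-\F-\F\ka_1^2).
\]
For any symmetric tensor $(a_{ij})$ there holds, cf.\ \cite[(1.7)]{Gl},
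\[
\F^{ij,kl}a_{ij}a_{kl}=\sum_{i,j}\F_{ij}a_{ii}a_{jj}+\sum_{i\ne j}\frac{\F_i-\F_j}{\ka_i-\ka_j}\,a_{ij}^2,
\]
where the first sum and all the quotients are nonpositive. Keeping only the pairs $(1,i)$ and $(i,1)$, we find
\[
-\F^{ij,kl}h_{ij;1}h_{kl;1}\ge\frac2{\ka_1}\sum_i(\F_i-\F_1)h_{11;i}^2,
\]
and hence
\begin{equation}\label{L1}
L\log h_{11}\ge\vartheta T-CQ-C|v|+\sum_i\F_iv_i^2-2\F_1|v|^2.
\end{equation}

In both cases of \eqref{eta}, the equations \eqref{gauss} imply $L\eta\ge-\vartheta T\eta-C$; for $\vartheta=1$ we have discarded the positive term $\delta T$. Thus
\begin{equation}\label{L2}
L\log\eta\ge-\vartheta T-\frac C\eta-\sum_i\F_i\frac{\eta_i^2}{\eta^2}.
\end{equation}
Finally, $LY=\varphi_{;k}X_k-\vartheta\F X+\vartheta QY$ has length at most $CQ$, so that
\begin{equation}\label{L3}
L\chi\ge(1-C\omega)Q.
\end{equation}

When these inequalities are added, the terms containing $T$ cancel. By \eqref{first}, $\lam\omega=1$, and $\sum\F_i\ka_i=\F$,
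\begin{align*}
\sum_i\F_i\Big(v_i^2-\frac{\eta_i^2}{\eta^2}\Big)&\ge\frac{2\lam}\eta\sum_i\F_i\chi_i\eta_i\ge-\frac C\eta,\\
\F_1|v|^2&\le\frac{C\F_1}{\eta^2}+2\lam^2\sum_i\F_i\chi_i^2\le\frac C{\ka_1\eta^2}+CQ,\\
|v|&\le\frac C\eta+CQ.
\end{align*}
The maximum principle therefore yields
\[
0\ge(\lam-C)Q-\frac C\eta-\frac C{\ka_1\eta^2}.
\]
Choosing $\lam=C+1$ we obtain $\eta\ka_1\le C$ at the maximum point. Since $0\le\lam\chi\le1$, the assertion follows.
\end{proof}

\begin{thm}\label{apriori}
Let $F$ or $\tilde F$ be of class $(C^*)$, and $0<\rho_0<\rho_1<1$. Every solution $u\in C^{2,\alpha}(S^n)$ of \eqref{P} with $b[u]>0$ and $\rho_0\le u\le\rho_1$ satisfies
\begin{equation}
b[u]\ge C^{-1}\s,\qquad|u|_{C^{m+2,\alpha}(S^n)}\le C.
\end{equation}
The constant depends only on $F$, $\rho_0$, $\rho_1$, and on bounds for $f^{-1}$ and for the $C^{m,\alpha}$-norm of $f$ in $\{\rho_0\le s\le\rho_1\}$.
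\end{thm}

\begin{proof}
By the Schauder theory the solutions are of class $C^{m+2,\alpha}$. If $\tilde F\in(C^*)$, let $\F=\tilde F$ and $\vartheta=1$; otherwise let $\F=F$ and $\vartheta=-1$. In either case $\F=\varphi(X,Y)$, where $\varphi$ is $f^{\pm1}(\tilde x)$, extended with homogeneity $0$, and the bounds required in Lemma \ref{pog} hold everywhere with a fixed $\varLambda$.

Suppose that for a sequence of solutions the largest principal curvature of $X$ at some points $z_k$ tends to infinity. Let $u_k$ be the functions representing them as in \eqref{XY}. Then
\[
\rho_0\le u_k\le|Du_k|\le\rho_1\qquad\text{or}\qquad\rho_1^{-1}\le u_k\le|Du_k|\le\rho_0^{-1},
\]
respectively, and by \eqref{gh} the functions $\F(b[u_k])$ lie between two positive constants. Passing to a subsequence, $z_k\to z_0$, and $u_k$ converges to the support function $\bar u$ of a convex body with interior points. By Lemma \ref{face}, with $U=\R^{n+1}$, all faces of this body are points. Hence $\bar u\in C^1(S^n)$, and by convexity $Du_k\to D\bar u$ uniformly.

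Define $\eta$ with the base point $z_k$. In view of \eqref{XY}, $\eta(z)>0$ implies
\begin{equation}\label{section}
u_k(z)-Du_k(z_k)\cdot z\le C\delta.
\end{equation}
On the other hand, $\bar u(z)=D\bar u(z_0)\cdot z$ implies $D\bar u(z)=D\bar u(z_0)$. By compactness we can therefore fix $\delta$ such that $|Y-Y_0|\le\omega$ in $\{\eta>0\}$ for all large $k$. Lemma \ref{pog} now bounds the curvatures at $z_k$ by $C/\delta$, a contradiction.

The principal curvatures of $X$ are thus bounded. They are also bounded away from zero, because $\F$ vanishes on $\pa\C_+$. The equation for the function representing $X$ is then uniformly elliptic and concave, and the Evans--Krylov theorem \cite[Theorem 17.14]{GT} provides a $C^{2,\beta}$-estimate for some $\beta>0$. Since the curvatures are bounded on both sides, polarity preserves this estimate. The Schauder estimates for \eqref{P} complete the proof.
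\end{proof}

\section{Existence between barriers}\label{S4}

We use the following consequence of the homotopy invariance of the degree for Fredholm maps \cite{BF}.

\begin{lem}\label{degree}
Let $\mathcal O$ be an open, convex subset of a Banach space, and let $\mathcal P$ be a $C^1$-map from $[0,t_1]\times\mathcal O$ into a Banach space, such that all derivatives $D_u\mathcal P$ are Fredholm operators of index $0$. Assume that $\mathcal P^{-1}(0)$ is compact, and that $\mathcal P(0,\cdot)$ has exactly one zero, at which its derivative is invertible. Then $\mathcal P(t_1,\cdot)$ has a zero.
\end{lem}

It will be applied to
\begin{equation}\label{hom}
\mathcal P(t,u)=P[u]-\psi_t(u,z),
\end{equation}
acting from $C^{2,\alpha}(S^n)$ to $C^{0,\alpha}(S^n)$, or between the $G$-invariant subspaces. This map is of class $C^1$. Its derivative with respect to $u$ is a compact perturbation of an isomorphism $a^{ij}\nabla_i\nabla_j-1$, which commutes with $G$ in the invariant case. Hence the index is $0$.

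\begin{proof}[Proof of Theorem \ref{TA}]
Write $M_i$ as the graph of $u_i$. Since $b[u_2]>0$, the function $u_2$ is the support function of a convex body in $B_1(0)$. After an isometry $0$ is an interior point of this body, so that $0<u_2<u_1<1$. Let
\[
\mathcal O=\{u\in C^{2,\alpha}(S^n)\colon u_2<u<u_1,\ b[u]>0\},\qquad\rho=\max u_1.
\]
All $u\in\mathcal O$ satisfy $|Du|<\rho$. Approximating $(1+\e)u_2$ we find a smooth $u_*\in\mathcal O$, and we define
\[
\psi_0(s,z)=P[u_*](z)\Big(\frac s{u_*(z)}\Big)^A,\qquad\psi_t=(1-t)\psi_0+tf^{-1}.
\]
Choose $A>A_0(\rho)$ so large that $\psi_0<f^{-1}$ on $M_2$ and $\psi_0>f^{-1}$ on $M_1$. For $t<1$ the barrier inequalities for $\psi_t$ are then strict.

If a strictly convex solution of $P[u]=\psi_t$ with $u_2\le u\le u_1$ touched $u_2$, we would have $P[u]\ge P[u_2]>\psi_t$ at the point of contact. If it touched $u_1$, then $M_1$ would be strictly convex at that point, and $P[u]\le P[u_1]<\psi_t$. Both are impossible. By Theorem \ref{apriori} the zeros of \eqref{hom} in $[0,t_1]\times\mathcal O$ therefore form a compact set for every $t_1<1$.

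By Lemma \ref{unique}, $u_*$ is the only zero for $t=0$. The linearized operator $\mathcal L$ at $u_*$ satisfies
\[
\mathcal Lu_*\le(A_0-A)P[u_*]<0,
\]
in view of \eqref{scale}. Since $u_*>0$, the maximum principle shows that $\mathcal L$ is injective, hence invertible. Lemma \ref{degree} gives a solution for every $t_1<1$, and Theorem \ref{apriori} allows us to pass to the limit $t_1\to1$.
\end{proof}

\section{Existence without barriers}\label{S5}

Let the assumptions of Theorem \ref{TC} be satisfied; we may suppose that $G$ is closed. Put
\[
f_t=2(1-t)+tf,\qquad\psi_t=f_t^{-1},\qquad0\le t\le1.
\]
These functions lie between two positive constants in $\{s\ge0\}$, and $f_t(1,\cdot)>1$. The main task is to bound the size of the solutions.

We shall use Alexandrov's reflection method \cite{Al}. It applies to strictly convex $C^2$-hypersurfaces with constant $F$: if two of them touch with the same orientation, and are written locally as graphs in the Beltrami model, then the difference of the graph functions satisfies a linear elliptic equation. The following lemma is a version of a theorem of do Carmo and Lawson \cite{dCL}.

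\begin{lem}\label{horo}
Let $\hat M\subset\Hh$ be closed, convex and noncompact. Assume that its boundary is a strictly convex $C^2$-hypersurface on which $F$ is constant, and that $\hat M$ lies in a closed horoball $\mathcal H$ and contains a point $p\in\pa\mathcal H$. Then $\hat M=\mathcal H$, and the constant is $1$.
\end{lem}

\begin{proof}
In the upper half-space model let $\mathcal H=\{y^{n+1}\ge1\}$. Fix a point $a$ with $a^{n+1}=0$. The hemispheres $\{|y-a|=r\}$ are the hyperplanes orthogonal to a geodesic, and the sets $\hat M_r=\hat M\cap\{|y-a|\le r\}$ are compact, and empty for $r<1$. Let $r$ increase, and reflect $\hat M_r$ in the hemisphere of radius $r$. By the maximum principle and Hopf's lemma the reflected set stays in $\hat M$ for all $r$, unless $\hat M$ is symmetric with respect to one of the hemispheres. The latter would make $\hat M$ compact.

Now let $y^{n+1}>1$, and let $a$ be the point where the straight line through $y$ and $p$ meets the boundary plane. For $r^2=|p-a|\,|y-a|$ we have $p\in\hat M_r$, and its mirror image is $y$. Hence $y\in\hat M$.
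\end{proof}

\begin{lem}\label{diam}
There is $\rho_1<1$ such that $u\le\rho_1$ for all $t\in[0,1]$ and all solutions $u\in C^{2,\alpha}(S^n)$ of $P[u]=\psi_t$ with $0<u<1$ and $b[u]>0$.
\end{lem}

\begin{proof}
Otherwise there are solutions $M_k$, with parameters $t_k\to t$, whose largest distance $R_k$ from $p_0$ tends to infinity. Let it be attained at $(\cosh R_k,-\sinh R_k\,e_k)$, where $e_k\to e\in S^n$, and let $L_k$ be the Lorentz boost that takes $p_0$ to this point. Denote by $V_k$ the Beltrami image of the convex body of $L_k^{-1}M_k$, and by $u_k$ its support function. Then
\begin{equation}
P[u_k]=\psi_{t_k}\circ L_k,
\end{equation}
and the right-hand sides lie between two positive constants on the graphs of the $u_k$. The body $V_k$ contains $0$ and $\tanh R_k\,e_k$, and it lies in the horoball
\begin{equation}\label{hb}
1-y\cdot e_k\le\sqrt{1-|y|^2}.
\end{equation}
A subsequence converges to a compact convex set $V$ with support function $u$, and $\{0,e\}\subset V\subset B_1(0)\cup\{e\}$.

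(i) \emph{All faces of $V$ are points.} By \eqref{comp}, $\tilde F(b[u_k])$ is bounded from above in $S^n$, and for every $\rho<1$ it is bounded away from zero in $\{|Du_k|\le\rho\}$. The cap $V_k\cap\{y\cdot e_k\le\frac14\}$ has height $\frac14$, and by \eqref{hb} it lies in $\{|y|^2\le\frac7{16}\}$. Lemma \ref{cap} shows that $V$ has interior points. A face with more than one point has at least two exposed points, one of which lies in some $B_\rho(0)$, $\rho<1$. This is excluded by Lemma \ref{face}. It follows that $u\in C^1(S^n)$ and $Du_k\to Du$ uniformly.

(ii) \emph{The right-hand sides converge to a constant.} The linear maps $2\exp(-R_k)L_k$ converge to
\[
(\xi^0,\xi')\mapsto(\xi^0-\xi'\cdot e)\,(1,-e).
\]
The coordinates $(s,z)$ in \eqref{coord} are smooth functions, homogeneous of degree $0$, in $\{\xi'\ne0\}$. On $\{s>z\cdot e\}\subset N$ the coordinates of $L_k\tilde x$ therefore converge to $(1,-e)$, locally uniformly with all derivatives. Consequently
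\begin{equation}\label{const}
f_{t_k}\circ L_k\to f_\infty:=f_t(1,-e)>1\qquad\text{in }C^2_{\rm loc}(\{s>z\cdot e\}).
\end{equation}

(iii) \emph{The limit is regular.} Let $y_0=Du(z_0)$ be a point of $\pa V\setminus\{e\}$, and let
\[
Z=\{z\in S^n\colon u(z)=y_0\cdot z\}.
\]
By (i) we have $Du=y_0$ and $u(z)>z\cdot e$ on $Z$. In view of \eqref{const}, the bounds required in Lemma \ref{pog}, with $\vartheta=1$, hold with a fixed $\varLambda$ in a neighbourhood of $Z$ for all large $k$. Define $\eta$ with the base point $z_0$. Then $\eta(z)>0$ implies $u_k(z)-Du_k(z_0)\cdot z<\delta$. If $\delta$ is small and $k$ is large, the set $\{\eta>0\}$ is thus contained in that neighbourhood, and $|Y-Y_0|\le\omega$ in it. Moreover, $\eta\ge\delta/2$ in a fixed neighbourhood of $z_0$.

In the latter neighbourhood Lemma \ref{pog} bounds the curvatures from above, the condition $\tilde F_{|_{\pa\C_+}}=0$ bounds them from below, and the Evans--Krylov theorem gives interior $C^{2,\beta}$-estimates. Hence, near $z_0$, the limit $u$ is of class $C^2$ and satisfies $b[u]>0$ and $P[u]=f_\infty^{-1}$.

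We conclude that $V\setminus\{e\}$ is the Beltrami image of a set $\hat M$ as in Lemma \ref{horo}, with $p=p_0$ and $F=f_\infty$. This contradicts $f_\infty>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
As in \cite{GG}, we compute the degree among invariant functions. Let $\mathcal O$ be the set of $G$-invariant $u\in C^{2,\alpha}(S^n)$ with $0<u<1$ and $b[u]>0$, and let $(t,u)$ be a zero of \eqref{hom}. By Lemma \ref{diam}, $u\le\rho_1$, so $\tilde F(b[u])$ lies between two positive constants.

At a maximum point $e$ of $u$ we have $P[u]\le u$, hence $u(e)\ge\inf\psi_t\ge c>0$. Lemma \ref{cap}, applied to the cap $V\cap\{y\cdot e\ge0\}$, shows that the body $V$ contains a ball $B_{\rho_0}(y)$ with a uniform radius. The average of $gy$ over $g\in G$ is fixed by $G$ and therefore zero. Since $V$ is convex and invariant, it contains $B_{\rho_0}(0)$. Thus $\rho_0\le u\le\rho_1$, and by Theorem \ref{apriori} the zeros form a compact subset of $[0,1]\times\mathcal O$.

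For $t=0$ the reflection method shows that a solution is a geodesic sphere. By invariance its centre is $p_0$, so $u=\frac12$. The linearized operator is $\frac1n\Delta+1$. Its kernel consists of the linear functions, of which only $0$ is invariant. Lemma \ref{degree} now yields a solution for $t=1$.
\end{proof}

\begin{rem}\label{obs}
At a point of largest distance $R$ from $p_0$ we have $F\ge\coth R>1$. Hence there is no solution for $f\equiv1$.

The invariance is needed because of an obstruction of Kazdan--Warner type. Let $F=K^{1/n}$ and $f^{-n}=\phi(z^1)$, where $\phi$ is smooth, $0<\phi<1$, and $\phi'>0$. Suppose that $M$ is a solution, and consider the Killing field $Z(x)=(x^1,x^0,0,\dots,0)$. The area elements of $M$ and $M^*$ are related by $d\mu=\phi\,d\mu^*$, so the flux of $\phi Z$ through $M^*$ is
\[
-\int_{M^*}\phi\,\spd{Z(\tilde x)}x\,d\mu^*=\int_M\spd{Z(x)}{\tilde x}\,d\mu=0.
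\]
On the other hand, its flux through $\{s=0\}$ is $\int_{S^n}\phi(z^1)z^1>0$, and in $N$
\[
\operatorname{div}(\phi Z)=\phi'(z^1)\,(1-(z^1)^2)\,s
\]
has the sign of $s$. The flux through every spacelike graph is therefore positive, a contradiction.
\end{rem}

\section{Necessary conditions}\label{S6}

\begin{proof}[Proof of Theorem \ref{TB}]
In both cases the barriers will be slices $\{s=\rho_1\}$ and $\{s=\rho_2\}$, $0<\rho_2<\rho_1<1$. In $\bar\Om$ the function $\psi=f^{-1}$ will be of the form $\psi_1(z)s^A$, $A>A_0(\rho_1)$, and outside $\bar\Om$ we extend it smoothly and positively. The barrier conditions read
\begin{equation}\label{bar}
\psi(\rho_2,\cdot)\le\rho_2,\qquad\psi(\rho_1,\cdot)\ge\rho_1.
\end{equation}
Moreover, $\psi_1$ will be invariant under the group $O(1)\times O(n)$ that preserves the $z^1$-axis.

Suppose that $u$ is a strictly convex solution with $\rho_2\le u\le\rho_1$. By Lemma \ref{unique} it is invariant as well. On the equator $\{z^1=0\}$ it is therefore equal to a constant $\mu$, and $\nabla u=0$ there. Since the equator is totally geodesic, $n-1$ principal curvatures are equal to $\mu$, i.e.,
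\begin{equation}\label{equator}
\tilde F(\ka,\mu,\dots,\mu)=\psi(\mu,z)\qquad\text{on }\{z^1=0\}
\end{equation}
with some $\ka>0$.

(i) Assume that $F_0=\lim_{t\to0}F(t,1,\dots,1)>0$. Then the left-hand side of \eqref{equator} is less than $\mu/F_0$.

Take the two geodesic balls of radius $r$, $\tanh r=\frac12$, with the centres $(\cosh d,\pm\sinh d,0,\dots,0)$. The support functions $u_\pm$ of their Beltrami images satisfy $P[u_\pm]=\frac12$, and $\underline u=\max(u_+,u_-)$ is positive. On the equator $\underline u$ has the value $\mu_0$ given by
\[
\frac{\mu_0}{\sqrt{1-\mu_0^2}}=\frac{\sinh r}{\cosh d}.
\]
Fix $d$ such that $\mu_0\le F_0/4$, then $\rho_1\in(\max\underline u,1)$, and then $A>A_0(\rho_1)$ with $(\rho_1/\max\underline u)^A\ge4$. Choose a smooth invariant function $u_0$ with $\underline u\le u_0\le2^{1/A}\underline u$, and set
\[
\psi=\tfrac12(s/u_0)^A,\qquad\text{so that}\qquad\tfrac14(s/\underline u)^A\le\psi\le\tfrac12(s/\underline u)^A.
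\]
Then \eqref{bar} holds if $\rho_2$ is small.

We claim that $u\ge\underline u$. If $\lam=\min u/\underline u<1$, then at a minimum point $u$ touches $\lam u_+$ or $\lam u_-$ from above, and \eqref{scale} gives
\[
\tfrac12\lam^{A_0}\le P[\lam u_\pm]\le P[u]\le\tfrac12\lam^A,
\]
which is impossible. Hence $\mu\ge\mu_0$, and on the equator
\[
\psi(\mu,z)\ge\tfrac14(\mu/\mu_0)^A\ge\frac\mu{4\mu_0}\ge\frac\mu{F_0}.
\]
This contradicts \eqref{equator}.

(ii) Assume that $\tilde F_0=\lim_{t\to0}\tilde F(t,1,\dots,1)>0$. Then the left-hand side of \eqref{equator} is at least $\tilde F_0\rho_2$. Let
\[
u_0=\tfrac12\exp(-4(z^1)^2),\qquad\psi=(s/u_0)^A,\qquad\rho_1=\tfrac34,\qquad\rho_2=\tfrac12\min u_0.
\]
For large $A$ the conditions \eqref{bar} are satisfied.

Let $\lam=\max u/u_0$. At a maximum point $b[u]\le\lam\,b[u_0]$, and $\lam\le\rho_1/\min u_0$. By \eqref{comp} we thus have $\lam^A=P[u]\le C$ there, with $C$ independent of $A$. Hence $\lam\le2$ if $A$ is large. For the unit vectors $z_\pm=2^{-1/2}(\pm1,1,0,\dots,0)$ the convexity of $u$ now gives
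\[
\mu=u\Big(\frac{z_++z_-}{\sqrt2}\Big)\le\frac{u(z_+)+u(z_-)}{\sqrt2}\le\sqrt2\exp(-2)<\tfrac14.
\]
The right-hand side of \eqref{equator} is therefore at most $2^{-A}$, a contradiction for large $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
In each case the necessity follows from Theorem \ref{TB}. For (iii) observe that $(H_k/H_l)^{1/(k-l)}$ vanishes on $\pa\C_+$ only if $k=n$, and its inverse $(H_{n-l}/H_{n-k})^{1/(k-l)}$ only if $l=0$. It remains to verify the assumption of Theorem \ref{TA}, which is immediate in (i).

(ii) The function $\phi(t)=\log\tilde F(e^{t_1},\dots,e^{t_n})$ is concave and symmetric, so $\phi_i\ge\phi_j$ if $t_i\le t_j$. Furthermore, $\sum\phi_i=1$, and $F_i\ka_i/F=\phi_i$ at $t_j=-\log\ka_j$. If $\ka_1$ is the largest component of $\ka$, it follows that $F_1\ka_1\ge F/n$. Thus $F$ satisfies \eqref{star} with $\e_0=n^{-2}$, and $F\in(C^*)$ if it is concave and vanishes on $\pa\C_+$.

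If $F$ is semialgebraic and vanishes on $\pa\C_+$, then $F(r,1,\dots,1)\le r^\beta$ for some $\beta>0$ and a sequence $r\to0$; this is all we shall use. Hence $\phi(\tau,0,\dots,0)\ge\beta\tau$ for a sequence $\tau\to\infty$. For every $t$ we deduce
\[
\phi(t)+\tau\phi_1(t)\ge\phi(t_1+\tau,t_2,\dots,t_n)\ge\beta\tau+\min_it_i,
\]
so that $\phi_1\ge\beta$. By symmetry $\tilde F_i\ka_i\ge\beta\tilde F$ for all $i$, and $\tilde F\in(K^*)\subset(C^*)$.

(iii) In the asserted cases $\tilde F=\varPsi^{1-\theta}K^{\theta/n}$ with $0<\theta\le1$ and the concave function $\varPsi=(H_{n-l}/H_{n-k})^{1/(k-l)}$. This weighted geometric mean is concave, vanishes on $\pa\C_+$, and satisfies $\tilde F_i\ka_i\ge\theta\tilde F/n$. Hence it is of class $(C^*)$.
\end{proof}

\begin{rem}
Theorem \ref{TA} also covers functions whose inverses violate \eqref{star}. An example is
\[
F=\sum_{j\ge1}2^{-j}H_1^{1-1/j}K^{1/(jn)}.
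\]
Each term is concave and satisfies \eqref{star} with $\e_0=1/n$, so $F\in(C^*)$. But $\tilde F(t,1,\dots,1)$ grows more slowly than every power of $t$, which by Lemma \ref{growth} rules out \eqref{star} for $\tilde F$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Al} A.~D. Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. \textbf{58} (1962), 303--315.

\bibitem{BKL} D.~Ballesteros-Ch\'avez, W.~Klingenberg, and B.~Lambert, \emph{Prescribed $k$-symmetric curvature hypersurfaces in de Sitter space}, arXiv:1907.13542.

\bibitem{BF} P.~Benevieri and M.~Furi, \emph{A simple notion of orientability for Fredholm maps of index zero between Banach manifolds and degree theory}, Ann. Sci. Math. Qu\'ebec \textbf{22} (1998), 131--148.

\bibitem{Caf} L.~A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. \textbf{131} (1990), 129--134.

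\bibitem{dCL} M.~P. do Carmo and H.~B. Lawson, \emph{On Alexandrov--Bernstein theorems in hyperbolic space}, Duke Math. J. \textbf{50} (1983), 995--1003.

\bibitem{Chen} L.~Chen, \emph{Convex hypersurfaces of prescribed curvatures in hyperbolic space}, arXiv:2302.01604.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the regularity of the solution of the $n$-dimensional Minkowski problem}, Comm. Pure Appl. Math. \textbf{29} (1976), 495--516.

\bibitem{Gl} C.~Gerhardt, \emph{Hypersurfaces of prescribed curvature in Lorentzian manifolds}, Indiana Univ. Math. J. \textbf{49} (2000), 1125--1153, arXiv:math/0409457.

\bibitem{Gw} C.~Gerhardt, \emph{Closed Weingarten hypersurfaces in semi-Riemannian manifolds}, arXiv:math/0207053.

\bibitem{Gs} C.~Gerhardt, \emph{Minkowski type problems for convex hypersurfaces in the sphere}, Pure Appl. Math. Q. \textbf{3} (2007), 417--449.

\bibitem{Gh} C.~Gerhardt, \emph{Minkowski type problems for convex hypersurfaces in hyperbolic space}, arXiv:math/0602597.

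\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GG} B.~Guan and P.~Guan, \emph{Convex hypersurfaces of prescribed curvatures}, Ann. of Math. \textbf{156} (2002), 655--673.

\bibitem{GRW} P.~Guan, C.~Ren, and Z.~Wang, \emph{Global $C^2$-estimates for convex solutions of curvature equations}, Comm. Pure Appl. Math. \textbf{68} (2015), 1287--1325.

\bibitem{LRW} C.~Li, C.~Ren, and Z.~Wang, \emph{The curvature estimates for convex solutions of some fully nonlinear Hessian type equations}, arXiv:1705.09891.

\bibitem{Lu} S.~Lu, \emph{Curvature estimates for semi-convex solutions of Hessian equations in hyperbolic space}, Calc. Var. Partial Differential Equations \textbf{62} (2023).

\bibitem{Sch} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

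\bibitem{SUW} W.~Sheng, J.~Urbas, and X.-J. Wang, \emph{Interior curvature bounds for a class of curvature equations}, Duke Math. J. \textbf{123} (2004), 235--264.

\bibitem{Yan} J.~Yan, \emph{Global curvature estimates for $\sigma_k$ curvature equations with $k\ge n/2$}, arXiv:2608.25665.

\bibitem{Yang} F.~Yang, \emph{Global curvature estimates for $k$-convex hypersurfaces}, arXiv:2609.15858.

\end{thebibliography}

\end{document}
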